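\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pN}{p_{\mathrm N}}
\newcommand{\pF}{p_{\mathrm F}}
\newcommand{\zF}{z_{\mathrm F}}
\newcommand{\VN}{\widehat V_{\mathrm N}}
\newcommand{\VF}{\widehat V_{\mathrm F}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\br}{\bar r}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\begin{document}
\title{\bf Exact and Sharp Forms of the Neyman--Fisher Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neyman's test can reject the hypothesis of zero average effect while the Fisher randomization test retains the stronger hypothesis of no effect at all. Ding (2017) explained this paradox by comparing two variance estimators. That comparison concerns a Normal approximation to the randomization test, and the error of the approximation can be as large as the difference to be explained. We compare the tests themselves. For binary outcomes in balanced or matched-pair experiments, we prove that Fisher's rejection region lies inside Neyman's for every sample size and every level $\alpha\ge 2\Phi(-\sqrt{12})\approx0.00053$. This constant is the best possible. For outcomes satisfying a fourth-moment and a non-lattice condition, we find the leading term of the probability of the paradox and of its reverse, allowing unequal arms and heterogeneous effects. In balanced experiments the disagreement has order $1/N$, and at the $5\%$ level it changes direction when the kurtosis passes $20.26$. In unbalanced experiments with a constant effect both directions occur with probability of order $N^{-1/2}$. In particular, a nonzero constant effect does not always make Neyman's test the more powerful one.
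\end{abstract}

\section{Introduction}

A completely randomized experiment supports two classical tests. Neyman's test refers a Studentized difference in means to the Normal distribution, and addresses the null hypothesis of zero average effect. The Fisher randomization test (FRT) refers the difference in means to its randomization distribution, and addresses the null hypothesis that no unit is affected. Ding (2017) pointed out that the first test can reject when the second does not, although its null hypothesis is the weaker one. His main result, Theorem 3, expands the difference between the variances that the two tests use. He concluded that Neyman's test is asymptotically the more powerful when the design is balanced or the effect is constant.

Loh, Richardson and Robins (2017) objected to this step. Under a fixed alternative the $p$-values lie too far in the tail for the Normal approximation to apply, and under a local alternative the two limiting powers are equal. They attributed the observed disagreement to the anticonservativeness of Neyman's test in finite samples. Later work established the first-order validity of Studentized and prepivoted FRTs for Neyman's null (Ding and Dasgupta, 2018; Wu and Ding, 2021; Cohen and Fogarty, 2022). Recently, Sudijono, Dobriban and Tchetgen Tchetgen (2026) proved that for binary outcomes in balanced and matched-pair experiments the ordinary FRT is valid for Neyman's null in finite samples. These results do not order the two rejection regions, nor do they give the probability of a disagreement when the limiting powers coincide.

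We answer both questions. Theorem \ref{thm:p} compares the exact $p$-values in balanced experiments, for bounded outcomes throughout the range $o(\sqrt N)$ of the test statistic. It shows that Ding's term $\tau^2/N$ must be multiplied by $1-\beta/6$, where $\beta$ is the kurtosis. Theorem \ref{thm:prob} gives the probabilities of both kinds of disagreement for a general allocation and general potential outcomes. Theorems \ref{thm:bin} and \ref{thm:pair} need neither asymptotics nor regularity conditions. For binary outcomes they turn Ding's conclusion into an inclusion of rejection regions, with optimal constants.

Several ingredients have a long history. The kurtosis correction to a permutation test goes back to Pitman (1937) and Box and Andersen (1955), and Bickel and van Zwet (1978) and Robinson (1978) proved the corresponding Edgeworth expansions. For a bounded test statistic, Theorem \ref{thm:p} is a version of those results. Hu, Robinson and Wang (2007) treated the tails, with an error too large to separate our two tests. For binary outcomes, Eberhardt and Fligner (1977) compared the pooled and unpooled Normal tests. Gaussian tail inequalities for the binomial law are due to Carter and Pollard (2004) and Zubkov and Serov (2013). For the hypergeometric law, Mattner and Schulz (2018) found the optimal absolute error in the symmetric case, and Harremo\"es (2014) conjectured a bound in terms of the likelihood ratio statistic. That conjecture would not give Theorem \ref{thm:bin}, because for rare outcomes the likelihood ratio statistic exceeds Neyman's. We prove a bound with a continuity correction, Lemma \ref{lem:hyp}, which appears to be new.

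Section \ref{sec:setup} sets up the two tests. Section \ref{sec:main} compares them in completely randomized experiments, and Section \ref{sec:pair} does so in matched pairs. Section \ref{sec:ill} gives numerical illustrations and Section \ref{sec:disc} concludes. All proofs are in the Supplementary Material.

\section{Randomized Experiments and the Two Tests}\label{sec:setup}

\subsection{Potential Outcomes and $p$-Values}

Unit $j=1,\dots,N$ has fixed potential outcomes $Y_j(1)$ and $Y_j(0)$, with population means $\bar Y_1,\bar Y_0$ and variances $S_1^2,S_0^2$ (divisor $N-1$). The average effect is $\tau=\bar Y_1-\bar Y_0$. The assignment $T\in\{0,1\}^N$ is uniform over vectors with $N_1\ge2$ ones and $N_0\ge2$ zeros, and we observe $Y_j^\obs=Y_j(T_j)$. Put
\[
r=N_1/N,\qquad \br=1-r,\qquad \delta=r-\br .
\]
Let $\widehat\tau$ be the difference in sample means, $s_1^2,s_0^2$ the sample variances in the two arms, and $s_{\rm p}^2$ the sample variance of all observed outcomes. Define
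\[
\VN=\frac{s_1^2}{N_1}+\frac{s_0^2}{N_0},\qquad \VF=\frac{Ns_{\rm p}^2}{N_1N_0},\qquad
t=\frac{\widehat\tau}{\VN^{1/2}},\qquad x=\frac{|\widehat\tau|}{\VF^{1/2}} .
\]
Neyman's $p$-value is $\pN=2\Phi(-|t|)$, with $\pN=0$ if $\VN=0\neq\widehat\tau$. Fisher's $p$-value $\pF$ is the proportion of assignments whose difference in means, computed from the observed outcomes, is at least $|\widehat\tau|$ in absolute value. Both equal one if $\widehat\tau=0$. We put $\pF$ on the scale of $|t|$ by writing $\pF=2\Phi(-\zF)$.

A test rejects at level $\alpha\in(0,1)$ if its $p$-value is at most $\alpha$, and $z=\Phi^{-1}(1-\alpha/2)$. The \emph{paradox} is the event $\pN\le\alpha<\pF$. Its \emph{reverse} is the event $\pF\le\alpha<\pN$.

\subsection{The Comparison of Variances}

Theorem 3 of Ding (2017) states that
\begin{equation}\label{eq:ding}
\VF-\VN=(N_0^{-1}-N_1^{-1})(S_1^2-S_0^2)+\tau^2/N+o_p(N^{-1}).
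\end{equation}
Behind it is an elementary identity.

\begin{proposition}\label{prop:id}
For every data set,
\[
\VF-\VN=(N_0^{-1}-N_1^{-1})(s_1^2-s_0^2)+\frac{\widehat\tau^2-\VN}{N-1}.
\]
In particular, $t^2=(N-2)x^2/(N-1-x^2)$ when $N_1=N_0$.
\end{proposition}

This compares $|t|$ with $x$, whereas the paradox concerns $|t|$ and $\zF$. The variance that the FRT uses in effect is $\widetilde V_{\rm F}=\widehat\tau^2/\zF^2$.

\section{The Paradox for the Exact Tests}\label{sec:main}

\subsection{Initial Examples}

Three small examples of the reverse paradox mark the limits of any finite-sample theorem.

\begin{example}[Three outcome values]\label{ex:three}
Let the treated outcomes be $1,1,1,9$ and the control outcomes $0,0,0,0$. Then $\pF=2/70=0.029$, while $t=1.5$ and $\pN=0.134$.
\end{example}

\begin{example}[Unequal arms]\label{ex:unb}
Let the outcomes be binary, with seven ones among the treated, none among the controls, and $N_1<N_0$. Then $\pF<2^{-7}<0.008$. As $N_1\to\infty$, $t^2=7(N_1-1)/(N_1-7)\to7$ and $\pN\to0.00815$. One extra control unit is enough to produce this reversal.
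\end{example}

\begin{example}[A very small level]\label{ex:twelve}
Let $N_1=N_0\to\infty$, with twelve ones among the treated and none among the controls. Then $\pF\to2^{-11}=0.000488$ and $\pN\to2\Phi(-\sqrt{12})=0.000532$.
\end{example}

\subsection{Asymptotic Evaluations}

We consider sequences of experiments with $N\to\infty$ and $r$ in a compact subset of $(0,1)$. For $\omega\in\mathbb R^N$ let
\[
\cD(\omega)=N-\Big|\sum_je^{\ii\omega_j}\Big|=\min_\theta\sum_j\{1-\cos(\omega_j-\theta)\}.
\]
Call a sequence of vectors $y\in\mathbb R^N$ \emph{smooth} if, for every $\epsilon>0$, $\cD(sy)/\log N\to\infty$ uniformly in $\epsilon\le|s|\le\sqrt N/\epsilon$. This is a weak finite-population form of Cram\'er's non-lattice condition.

Let $a_j$ be the observed outcomes standardized so that $\sum a_j=0$ and $\sum a_j^2=N$. Put $\widehat\beta=N^{-1}\sum a_j^4$ and $B=\max|a_j|$.

\begin{condition}\label{c:data}
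The kurtosis $\widehat\beta$ is bounded, $B=o(N^{1/4})$, and $a$ is smooth.
\end{condition}

The comparison is governed by the function
\[
\Delta(x,\beta)=\frac{x}{12}\{6(x^2-1)-\beta(x^2-3)\}.
\]

\begin{theorem}\label{thm:p}
For any sequence of data sets with $N_1=N_0$ that satisfies Condition \ref{c:data} and $xB^2=o(\sqrt N)$,
\[
|t|-\zF=\frac{\Delta(x,\widehat\beta)}{N}+o\Big(\frac{1+x^3}{N}\Big).
\]
If also $x\to\infty$, then $\widetilde V_{\rm F}-\VN=\{1-\widehat\beta/6+o(1)\}\,\widehat\tau^2/N$.
\end{theorem}

Thus the term $\tau^2/N$ in (\ref{eq:ding}) is twice too large at the Normal kurtosis $3$, and has the wrong sign at kurtosis above $6$. For bounded outcomes the theorem covers every $x=o(\sqrt N)$. The remaining range is that of fixed effects. There the answer is a standard large deviation limit of the kind given by Woodworth (1970), which we record for completeness.

\begin{proposition}\label{prop:ld}
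Suppose $r$ converges, and the empirical laws of the $Y_j(1)$ and $Y_j(0)$ converge, with their second moments, to laws $F_1$ and $F_0$ whose means differ by $\tau\ne0$. Using limiting values, put $F=rF_1+\br F_0$, $\psi(a)=\log(re^{\br a}+\br e^{-ra})$ and
\[
I(\theta)=\sup_{\lambda,\mu}\Big\{\lambda r\br\theta-\int\psi(\lambda y+\mu)\,dF(y)\Big\}.
\]
If neither $\tau$ nor $-\tau$ is an end point of the interval $\{I<\infty\}$, then in probability
\[
N(\widetilde V_{\rm F}-\VN)\to\frac{\tau^2}{2\min\{I(\tau),I(-\tau)\}}-\frac{S_1^2}{r}-\frac{S_0^2}{\br}.
\]
\end{proposition}

We now fix $\alpha$ and ask how often the tests disagree. Let $u_j=Y_j(1)-\bar Y_1$ and $v_j=Y_j(0)-\bar Y_0$. With operations on vectors taken coordinatewise, put
\[
\ell=\frac ur+\frac v\br,\qquad w=\frac{u^2}{r^2}-\frac{v^2}{\br^2},\qquad
\xi(f)=\frac1{\sqrt N}\sum_j(T_j-r)f_j,\qquad
\beta=\frac{N^{-1}\sum_j(ru_j^4+\br v_j^4)}{(rS_1^2+\br S_0^2)^2}.
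\]
Neither test depends on the unit of measurement, so we scale the outcomes to make $S_1^2/r+S_0^2/\br=1$.

\begin{condition}\label{c:pop}
(a) $h=\sqrt N\tau$ is bounded and $\nu^2=N\var(\widehat\tau)$ is bounded away from zero.
(b) $N^{-1}\sum(u_j^4+v_j^4)$ is bounded and $\max(|u_j|+|v_j|)=o(N^{1/4})$.
(c) The vectors $v$ and $\ell\pm zw/(2\sqrt N)$ are smooth.
\end{condition}

For a balanced design with constant effect, (c) asks only that the control outcomes be smooth. Parts (b) and (c) hold almost surely for potential outcomes sampled from a law with finite fourth moments, if that law has a joint density, or if the effect is constant and $Y(0)$ has a density. Indeed, by Hoeffding's inequality and a net, the empirical characteristic function of the outcomes and their squares converges uniformly over frequencies up to $N$. In (c) the frequencies attached to the squares are $O(|s|/\sqrt N)$, hence bounded, so the Riemann--Lebesgue lemma keeps the modulus away from one.

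Let $(G,H)$ be bivariate Normal with the same mean and covariance as
\[
\big(h+\xi(\ell),\ \ S_1^2-S_0^2+N^{-1/2}\xi(u^2/r+v^2/\br)\big),
\]
the linear part of $(\sqrt N\widehat\tau,\,s_1^2-s_0^2)$. Write $g$ for the density of $G\sim\mathcal N(h,\nu^2)$, and put
\[
\Gamma=\frac{z\delta H}{2r\br}+\frac{\Delta(z,\beta)}N,\qquad
\rho=|\delta|\big(|S_1^2-S_0^2|+N^{-1/2}\big)+N^{-1}.
\]
Superscripts $+$ and $-$ denote positive and negative parts.

\begin{theorem}\label{thm:prob}
Under Condition \ref{c:pop}, if $\rho\to0$, then
\begin{align*}
\pr(\pN\le\alpha<\pF)&=g(z)E(\Gamma^+\mid G=z)+g(-z)E(\Gamma^+\mid G=-z)+o(\rho),\\
\pr(\pF\le\alpha<\pN)&=g(z)E(\Gamma^-\mid G=z)+g(-z)E(\Gamma^-\mid G=-z)+o(\rho).
\end{align*}
\end{theorem}

When $\rho$ stays away from zero, the first term of (\ref{eq:ding}) already decides the comparison. Theorem \ref{thm:prob} covers the complementary case, which includes all balanced designs and all constant effects.

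\subsection{Theoretical Comparison}

\begin{corollary}[Balanced experiments]\label{cor:bal}
Let $N_1=N_0$.
\begin{enumerate}
\item[(a)] Under Condition \ref{c:pop}, the paradox has probability $\{g(z)+g(-z)\}\Delta(z,\beta)^+/N+o(N^{-1})$. Its reverse has probability $\{g(z)+g(-z)\}\Delta(z,\beta)^-/N+o(N^{-1})$.
\item[(b)] Under Condition \ref{c:data}, whatever the size of the effect, if $\liminf\Delta(z,\widehat\beta)>0$ then $\pF\le\alpha$ implies $\pN\le\alpha$ for large $N$. If $\limsup\Delta(z,\widehat\beta)<0$, the opposite implication holds.
\end{enumerate}
\end{corollary}

For $z^2>3$, that is, for $\alpha$ below about $0.083$, the sign of $\Delta$ is positive exactly when
\begin{equation}\label{eq:thr}
\beta<\frac{6(z^2-1)}{z^2-3}.
\end{equation}
Above this threshold the FRT is the more powerful test for large $N$, even under a nonzero constant effect.

\begin{corollary}[Unbalanced experiments with constant effect]\label{cor:unb}
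Assume Condition \ref{c:pop}, a constant effect, and $|\delta|$ bounded away from zero. Let $\gamma$ be the skewness of the $Y_j(0)$. The power of Neyman's test minus that of the FRT is
\[
\frac{z\delta\gamma}{2\sqrt{Nr\br}}\big\{(z-h)\phi(z-h)-(z+h)\phi(z+h)\big\}+o(N^{-1/2}).
\]
If $\beta-1-\gamma^2$ is bounded away from zero, the paradox and its reverse both have probability of exact order $N^{-1/2}$.
\end{corollary}

The expression in braces is odd in $h$ and is not identically zero. With skewed outcomes and unequal arms, each test therefore wins against some constant effects.

\subsection{Binary Outcomes}

Binary outcomes are not smooth, and for them a much stronger statement is true. Define
\[
k(\theta)=(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)=\sum_{j\ge0}\frac{\theta^{2j+2}}{(j+1)(2j+1)} .
\]
The function $(1+\theta)/(1-\theta)-k(\theta)/\theta$ has positive Taylor coefficients, and increases from $1$ to $\infty$ on $(0,1)$. Let $\theta_*$ be the point where it equals $2\log2$, and set
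\[
\alpha_*=2\Phi(-\sqrt{12})\approx0.000532,\qquad \pi_*=\theta_*/(1+\theta_*)\approx0.1928 .
\]
Let $\widehat p$ be the proportion of ones among all observed outcomes.

\begin{theorem}\label{thm:bin}
Consider any binary data set with $N_1=N_0\ge2$ and $\widehat\tau\ne0$. Then $\pN<\pF$ if either
\[
\text{(i)}\ \ \pN\ge\alpha_*,\qquad\text{or}\qquad\text{(ii)}\ \ \pi_*\le\widehat p\le1-\pi_* .
\]
Consequently, for every $N$ and every $\alpha\ge\alpha_*$, Neyman's test rejects whenever the FRT rejects. Neither $\alpha_*$ nor $\pi_*$ can be replaced by a smaller number.
\end{theorem}

At these levels the reverse paradox is impossible, and Neyman's test has at least the power of the FRT against every table of potential outcomes. The same holds for any variance estimator smaller than $\VN$. Examples \ref{ex:three} and \ref{ex:unb} show that neither binary outcomes nor exact balance can be dropped.

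\section{Matched-Pair Experiments}\label{sec:pair}

In this section $N\ge2$ counts pairs, and a fair coin chooses the treated unit in each. For binary outcomes, let $m_{10}$ and $m_{01}$ count the two kinds of discordant pairs, and put $m=m_{10}+m_{01}$ and $d=|m_{10}-m_{01}|$. Neyman's statistic is the mean within-pair difference divided by its usual standard error, so that
\[
t^2=\frac{(N-1)d^2}{Nm-d^2}.
\]
The FRT is the exact McNemar test: $\pF=\pr(|D|\ge d)$, where $D$ is a sum of $m$ independent random signs.

\begin{theorem}\label{thm:pair}
If $d>0$, then $\pN<\pF$ whenever $\pN\ge\alpha_*$ or $m/N\ge1-1/(2\log2)\approx0.2787$. Consequently, for every $N$ and every $\alpha\ge\alpha_*$, Neyman's test rejects whenever the FRT rejects. Neither constant can be lowered.
\end{theorem}

\section{Illustrations}\label{sec:ill}

Example 1 of Ding (2017) is a balanced experiment with $N=100$ and independently drawn Normal potential outcomes. Its generating parameters give $h=2$, $\nu^2=1/2$ and $\beta=3$. At $\alpha=0.05$ we have $\Delta=2.37$ and $g(z)+g(-z)=0.563$. Corollary \ref{cor:bal} predicts about $13$ paradoxes and no reversals in $1000$ randomizations. The reported counts are $15$ and $0$.

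The threshold (\ref{eq:thr}) equals $20.26$, $9.30$ and $7.53$ at levels $0.05$, $0.01$ and $0.001$, and tends to $6$ as $\alpha\to0$. Exponential outcomes have kurtosis $9$, so they favor Neyman's test at the first two levels and the FRT at the third. Standard log-Normal outcomes have kurtosis $113.9$ and favor the FRT at all three.

\section{Discussion}\label{sec:disc}

\subsection{Practical Implications}

In balanced experiments the paradox is a matter of calibration. Corollary \ref{cor:bal} also applies under Fisher's null, where it says that the more powerful test is the one that rejects a true null more often. This makes precise the explanation of Loh, Richardson and Robins (2017), and shows that it changes direction for heavy tails.

For binary outcomes and $\alpha\ge\alpha_*$, Theorems \ref{thm:bin} and \ref{thm:pair} show that every disagreement is a rejection by Neyman's test alone. By Sudijono, Dobriban and Tchetgen Tchetgen (2026), it is the FRT that carries a finite-sample guarantee for Neyman's null in those designs.

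\subsection{Limitations}

Theorems \ref{thm:p} and \ref{thm:prob} do not cover lattice outcomes, such as counts. Some such restriction is needed, since for binary data Lemma \ref{lem:hyp} gives gaps $|t|-\zF$ of order at least $N^{-1/2}$. We also do not determine the sign of the power difference when its leading term vanishes, for example when $\gamma=0$ in Corollary \ref{cor:unb}.

\section*{References}
{\small\parindent=0pt\parskip=2pt
Bickel, P. J. and van Zwet, W. R. (1978). Asymptotic expansions for the power of distributionfree tests in the two-sample problem. \emph{Ann. Statist.} 6, 937--1004.

Bobkov, S. G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25, 206--214.

Box, G. E. P. and Andersen, S. L. (1955). Permutation theory in the derivation of robust criteria and the study of departures from assumption. \emph{J. R. Stat. Soc. B} 17, 1--34.

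Carter, A. and Pollard, D. (2004). Tusn\'ady's inequality revisited. \emph{Ann. Statist.} 32, 2731--2741.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Stat. Soc. B} 84, 295--320.

Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 35, 1317--1321.

Ding, P. (2017). A paradox from randomization-based causal inference. \emph{Statist. Sci.} 32, 331--345.

Ding, P. and Dasgupta, T. (2018). A randomization-based perspective on analysis of variance. \emph{Biometrika} 105, 45--56.

Eberhardt, K. R. and Fligner, M. A. (1977). A comparison of two tests for equality of two proportions. \emph{Amer. Statist.} 31, 151--155.

Erd\H os, P. and R\'enyi, A. (1959). On the central limit theorem for samples from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4, 49--61.

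Harremo\"es, P. (2014). Mutual information of contingency tables and related inequalities. arXiv:1402.0092.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Hu, Z., Robinson, J. and Wang, Q. (2007). Cram\'er-type large deviations for samples from a finite population. \emph{Ann. Probab.} 35, 673--696.

Loh, W. W., Richardson, T. S. and Robins, J. M. (2017). An apparent paradox explained. \emph{Statist. Sci.} 32, 356--361.

Mattner, L. and Schulz, J. (2018). On normal approximations to symmetric hypergeometric laws. \emph{Trans. Amer. Math. Soc.} 370, 727--748.

Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

Pitman, E. J. G. (1937). Significance tests which may be applied to samples from any populations. \emph{Suppl. J. R. Stat. Soc.} 4, 119--130.

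Robinson, J. (1978). An asymptotic expansion for samples from a finite population. \emph{Ann. Statist.} 6, 1005--1011.

Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36, 546--551.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.

Woodworth, G. G. (1970). Large deviations and Bahadur efficiency of linear rank statistics. \emph{Ann. Math. Statist.} 41, 251--283.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. \emph{J. Amer. Statist. Assoc.} 116, 1898--1913.

Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57, 539--544.
\par}

\newpage
\begin{center}{\large\bf Supplementary Material}\end{center}
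\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}

In the asymptotic arguments, $c$ and $C$ are positive constants that do not depend on $N$. Auxiliary notation is local to each proof. We use two classical facts.
\begin{itemize}
\item \emph{Esseen's inequality.} Let $F$ be a distribution function, and let $F_0$ have bounded variation, the same limits at $\pm\infty$ and a bounded derivative. In terms of their Fourier--Stieltjes transforms, $\sup|F-F_0|\le C\int_{-A}^A|\widehat F-\widehat F_0|\,|s|^{-1}ds+C\sup|F_0'|/A$ for every $A>0$.
\item \emph{Darroch (1964).} If a sum of $N$ independent Bernoulli variables has an integer mean, that mean is a mode. Its probability is therefore at least $1/(N+1)$.
\end{itemize}

\section{Lemmas}

Part (a) of the first lemma bounds cumulants through a zero-free region, as in Michelen and Sahasrabudhe (2019). Part (b) uses the conditioning device of Erd\H os and R\'enyi (1959).

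\begin{lemma}\label{lem:cf}
\begin{enumerate}
\item[(a)] Let $c_j\in\mathbb C$ sum to zero, $b=\max|c_j|>0$ and $V=\sum|c_j|^2$. Then $K(\zeta)=\log E\exp(\zeta\sum T_jc_j)$ is analytic for $|\zeta|\le1/b$, and its $n$th Taylor coefficient has modulus at most $2Vb^{n-2}$. In particular, for $b\le1/2$,
\[
\Big|K(1)-\frac{N_1N_0}{2N(N-1)}\sum c_j^2\Big|\le4Vb .
\]
\item[(b)] For real $\omega_j$ and real $\lambda_j$ with $|\lambda_j|\le1$,
\[
\big|Ee^{\sum T_j(\lambda_j+\ii\omega_j)}\big|\le(N+1)e^{-c\cD(\omega)}Ee^{\sum T_j\lambda_j}.
\]
\item[(c)] The function $\cD^{1/2}$ is $1$-Lipschitz in the Euclidean norm. If $y$ is smooth, with variance bounded away from zero and bounded fourth central moment, then $\cD(sy)/\log N\to\infty$ uniformly in $\epsilon N^{-1/4}\le|s|\le\sqrt N/\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\zeta|<\pi/(2b)$, the zeros of the polynomial $\prod_j(X+e^{\zeta c_j})$ lie in the open left half-plane. By the Gauss--Lucas theorem, so do those of its $N_0$th derivative. The value of that derivative at $X=0$ is a positive multiple of $E\exp(\zeta\sum T_jc_j)$, which is therefore nonzero. For $|\zeta|\le1/b$, Maclaurin's inequality and $e^y\le1+y+y^2$ on $[-1,1]$ give
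\[
\operatorname{Re}K(\zeta)\le N_1\log\Big(N^{-1}\sum e^{\operatorname{Re}\zeta c_j}\Big)\le V/b^2 .
\]
Since $K(0)=0$, Carath\'eodory's inequality bounds the $n$th coefficient by $2(V/b^2)b^n$. The last claim follows by summing over $n\ge3$.

(b) Tilt the law of $T$ by $e^{\sum T_j\lambda_j}$. The result is the law of independent Bernoulli$(\pi_j)$ variables conditioned on having sum $N_1$, where $\operatorname{logit}\pi_j=\lambda_j+\mu$ and $\mu$ is arbitrary. Choose $\mu$ so that $\sum\pi_j=N_1$. Then $|\mu-\operatorname{logit}r|\le1$, so $\pi_j(1-\pi_j)\ge c$. The conditioning event has probability at least $1/(N+1)$. By Fourier inversion, the tilted characteristic function has modulus at most
\[
(N+1)\max_\theta\prod_j|1-\pi_j+\pi_je^{\ii(\omega_j-\theta)}|.
\]
Now use $|1-\pi+\pi e^{\ii y}|^2=1-2\pi(1-\pi)(1-\cos y)$.

(c) The first claim follows from $2\cD(\omega)=\min_\theta\sum|e^{\ii\omega_j}-e^{\ii\theta}|^2$. For $|s|$ below a small constant, $|N^{-1}\sum e^{\ii sy_j}|^2=N^{-2}\sum_{j,j'}\cos s(y_j-y_{j'})\le1-cs^2$, so $\cD(sy)\ge cNs^2/2$. Smoothness covers the remaining $s$.
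\end{proof}

Let $W$ be the difference in means computed from the observed outcomes and a fresh assignment, divided by $\VF^{1/2}$. It has mean zero and variance one, and $\pF=\pr(|W|\ge x)$. Put $U=(N_0^{-1}-N_1^{-1})(s_1^2-s_0^2)/\VN$.

\begin{lemma}\label{lem:edge}
Assume Condition \ref{c:data}. Uniformly in $y\ge0$,
\begin{equation}\label{eq:edge}
\pr(|W|\ge y)=2\Phi(-y)-\frac{\widehat\beta}{6N}(y^3-3y)\phi(y)+O(\delta^2/N)+o(1/N).
\end{equation}
If also $U\to0$, there are numbers
\begin{equation}\label{eq:crit}
c_\pm=z+\frac{zU}2+\frac{\Delta(z,\widehat\beta)}N+O(U^2+\delta^2/N)+o(1/N)
\end{equation}
such that the FRT rejects if $|t|\ge c_+$ and does not reject if $|t|\le c_-$.
\end{lemma}

\begin{proof}
We have $W=\{(N-1)/(N_1N_0)\}^{1/2}S$ with $S=\sum T_ja_j$. Expanding in inclusion probabilities gives
\begin{align*}
ES^3&=\frac{N_1N_0(N_0-N_1)}{N(N-1)(N-2)}\sum a_j^3,\\
ES^4&=\frac{N_1N_0\big[\{N(N+1)-6N_1N_0\}N\widehat\beta+3(N_1-1)(N_0-1)N^2\big]}{N(N-1)(N-2)(N-3)}.
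\end{align*}
The cumulants of $W$ therefore satisfy
\begin{equation}\label{eq:cum}
\kappa_3=O\Big(\frac{|\delta|}{\sqrt N}\Big),\qquad
\kappa_4=-\frac{2\widehat\beta}N+O\Big(\frac{\delta^2}N+\frac1{N^2}\Big),\qquad
\frac{|\kappa_n|}{n!}\le C\Big(\frac{CB}{\sqrt N}\Big)^{n-2},
\end{equation}
where the last bound is Lemma \ref{lem:cf}(a).

Give $W$ an independent random sign. This leaves $|W|$ unchanged and replaces the characteristic function by its real part. For $|s|\le N^{1/4}$, separating even and odd cumulants shows that this real part is
\[
\exp\Big\{-\frac{s^2}2+\frac{\kappa_4s^4}{24}+O\Big(\frac{s^6B^4}{N^2}\Big)\Big\}
\cos\Big\{O\Big(\frac{|\delta||s|^3}{\sqrt N}+\frac{|s|^5B^3}{N^{3/2}}\Big)\Big\}.
\]
Since $B^4=o(N)$, it differs from $e^{-s^2/2}\{1-\widehat\beta s^4/(12N)\}$ by at most
\[
\{C\delta^2/N+o(1/N)\}(s^2+s^{12})e^{-s^2/4}.
\]
For $N^{1/4}\le|s|\le N/\epsilon$ the characteristic function is $O(N^{-10})$, by Lemma \ref{lem:cf}(b, c). Apply Esseen's inequality with $A=N/\epsilon$ and let $\epsilon\to0$ to obtain (\ref{eq:edge}).

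By (\ref{eq:edge}) and monotonicity, the FRT rejects if $x\ge y_+$ and does not reject if $x\le y_-$, for some
\[
y_\pm=z-\widehat\beta(z^3-3z)/(12N)+O(\delta^2/N)+o(1/N).
\]
Proposition \ref{prop:id} gives $x^2=t^2/\{1+U+(t^2-1)/(N-1)\}$. Hence comparing $x$ with $y_\pm$ is the same as comparing $|t|$ with
\[
c_\pm=y_\pm\Big\{\frac{1+U-1/(N-1)}{1-y_\pm^2/(N-1)}\Big\}^{1/2}.
\]
A Taylor expansion gives (\ref{eq:crit}).
\end{proof}

The next two lemmas are nonasymptotic. They use the function $\cU=\phi\circ\Phi^{-1}$, with $\cU(0)=\cU(1)=0$. It satisfies $\cU''=-1/\cU$, the identity behind Bobkov's (1997) proof of Gaussian isoperimetry. Let $\operatorname{lm}(a,b)=(b-a)/\log(b/a)$ be the logarithmic mean, with $\operatorname{lm}(a,a)=a$.

\begin{lemma}\label{lem:gauss}
If $f_+,f_->0$ and $0\le q-f_+<q+f_-\le1$, then
\[
\frac{\cU(q)-\cU(q-f_+)}{f_+}-\frac{\cU(q+f_-)-\cU(q)}{f_-}\ge\frac1{\cU(q)\operatorname{lm}(1/f_+,1/f_-)} .
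\]
\end{lemma}

\begin{proof}
The left side is $\int\Lambda(y)/\cU(q+y)\,dy$, where $\Lambda$ is the tent function on $[-f_+,f_-]$ with $\Lambda(0)=1$. By concavity, $\cU(q+y)\le\cU(q)(1+\lambda y)$ with $\lambda=\cU'(q)/\cU(q)$, and $1+\lambda y>0$ on this interval. Put $a=1/f_-$ and $b=1/f_+$. The left side is then at least $J(\lambda)/\cU(q)$, where for $-a<\lambda<b$
\[
J(\lambda)=\int\frac{\Lambda(y)\,dy}{1+\lambda y}=\frac{(a+\lambda)\log(1+\lambda/a)+(b-\lambda)\log(1-\lambda/b)}{\lambda^2}.
\]
The function $J$ is convex. If $a\ne b$, substitution gives $J(b-a)=1/\operatorname{lm}(a,b)$ and $J'(b-a)=0$. If $a=b$, then $J$ is even and $J(0)=1/a$. In both cases $J\ge1/\operatorname{lm}(a,b)$.
\end{proof}

\begin{lemma}[A hypergeometric tail bound]\label{lem:hyp}
Split $m$ ones and $M\ge m$ zeros at random into two equal halves, where $N=m+M$ is even. Let $D$ be the number of ones in the first half minus the number in the second. Put
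\[
\sigma^2=mM/N,\qquad\cL(s)=m\,k(s/m)+M\,k(s/M).
\]
If $d\ge2$ is a possible value of $D$ and $\pr(D\ge d)=\Phi(-\zF)$, then
\[
\zF^2<\sigma^{-2}+\cL(d-1).
\]
If instead $D$ is a sum of $m$ independent random signs, then $\zF^2\le1/m+m\,k\{(d-1)/m\}$.
\end{lemma}

\begin{proof}
The possible values of $D$ are $-m,-m+2,\dots,m$. Let $f(j)=\pr(D=j)$, which is proportional to $\binom m{(m+j)/2}\binom M{(M-j)/2}$. Call $s=-m+1,-m+3,\dots,m-1$ the midpoints, and write $m'=m+1$ and $M'=M+1$. The ratio of consecutive probabilities allows us to define
\begin{equation}\label{eq:eta}
2N\eta(s)=(m'+s)(M'+s)f(s+1)=(m'-s)(M'-s)f(s-1),
\end{equation}
with $\eta(\pm m')=0$. The function $\eta$ is even, and
\begin{equation}\label{eq:stein}
\eta(j-1)-\eta(j+1)=jf(j),\qquad 2\sum_s\eta(s)=ED^2=\frac{mM}{N-1}>\sigma^2 .
\end{equation}
The second identity follows from the first by summation by parts.

\emph{Step 1: a maximum principle.} Let $Q(s)=\pr(D>s)$, and let $\lambda$ be the maximum of $\eta(s)/\cU\{Q(s)\}$ over the midpoints. At a maximizer $s$, write $q=Q(s)$ and $f_\pm=f(s\pm1)$. We have $\eta(s)=\lambda\,\cU(q)$ and $\eta(s\pm2)\le\lambda\,\cU(q\mp f_\pm)$. The inequality also holds when $s\pm2=\pm m'$, where both sides vanish. By (\ref{eq:stein}),
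\[
\lambda\{\cU(q)-\cU(q-f_+)\}\le(s+1)f_+,\qquad
\lambda\{\cU(q+f_-)-\cU(q)\}\ge(s-1)f_- .
\]
Divide by $f_+$ and $f_-$ respectively, subtract, and apply Lemma \ref{lem:gauss}. With (\ref{eq:eta}) this gives
\[
\lambda^2\le2\eta(s)\operatorname{lm}(1/f_+,1/f_-)=N^{-1}\operatorname{lm}\{(m'+s)(M'+s),(m'-s)(M'-s)\}.
\]
The last logarithmic mean equals $m'M'$ if $s=0$. Otherwise it equals
\[
\frac{s(m'+M')}{\operatorname{artanh}(s/m')+\operatorname{artanh}(s/M')}\le m'M' .
\]
Thus $\lambda^2\le m'M'/N$. At the midpoint $d-1$ we conclude that
\begin{equation}\label{eq:max}
\phi(\zF)\ge\eta(d-1)\{N/(m'M')\}^{1/2}.
\end{equation}

\emph{Step 2: a lower bound for $\eta$.} For possible values $1\le j\le m-2$, (\ref{eq:eta}) gives
\[
\log\frac{\eta(j-1)}{\eta(j+1)}=2\operatorname{artanh}\frac jm+2\operatorname{artanh}\frac jM=\cL'(j).
\]
Since $\cL'$ is convex on $[0,m)$,
\[
\frac{(j+1)^2-(j-1)^2}{2\sigma^2}\le\cL'(j)\le\frac{\cL(j+1)-\cL(j-1)}2 .
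\]
Let $s_0\in\{0,1\}$ be the smallest nonnegative midpoint, and put $\eta_*=\eta(s_0)e^{s_0^2/(2\sigma^2)}$. Summing these inequalities and using $\cL(s_0)\ge s_0^2/\sigma^2$, we get at every midpoint
\[
\eta_*e^{-\cL(s)/2}\le\eta(s)\le\eta_*e^{-s^2/(2\sigma^2)}.
\]
By (\ref{eq:stein}), the upper bound and Poisson summation,
\[
\sigma^2<2\eta_*\sum_{s\in s_0+2\mathbb Z}e^{-s^2/(2\sigma^2)}
=\eta_*\sqrt{2\pi}\,\sigma\sum_{n\in\mathbb Z}(-1)^{ns_0}e^{-\pi^2n^2\sigma^2/2}.
\]
If $s_0=1$, the last sum is at most $1$. If $s_0=0$, then $m$ is odd, so $m\ge3$. As $\sigma^2\ge m/2$, the sum is then at most $1+3e^{-\pi^2m/4}\le1+1/(8m^2)$. Inserting the resulting lower bound for $\eta(d-1)$ into (\ref{eq:max}) yields
\[
\zF^2<\cL(d-1)+\log\Big(1+\frac1m\Big)+\log\Big(1+\frac1M\Big)+2\log\Big(1+\frac1{8m^2}\Big).
\]
For $m\ge2$ we have $\log(1+1/m)\le1/m-1/(4m^2)$. The three logarithms therefore sum to at most $1/m+1/M=\sigma^{-2}$. The bound for random signs follows by letting $M\to\infty$.
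\end{proof}

\begin{lemma}\label{lem:k}
Let $s\ge1$ be an integer and $\mu\ge s+3$.
\begin{enumerate}
\item[(a)] If $(s+1)^2\le12\mu$, then $\mu k(s/\mu)<(s^2+2s)/\mu$.
\item[(b)] If $(s+1)^2<2\mu$, then $\mu k(s/\mu)<(s^2+1)/\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=s/\mu$. In both cases $s+2<12/\theta$. If $\theta>4/5$, this gives $s\le12$, whereas $3\le\mu-s<s/4$ gives $s>12$. Hence $\theta\le4/5$. The ratio $\{k(\theta)-\theta^2\}/\theta^4$ is increasing and equals $0.2346\ldots$ at $4/5$. Therefore
\[
\mu^2k(\theta)\le s^2+0.24\,s^2\theta^2 .
\]
In (a), $s\theta^2<\theta(12-2\theta)\le8.32$ and $0.24\times8.32<2$. In (b), $s^2\theta^2=s^4/\mu^2<4$.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Proposition \ref{prop:id}]
The analysis of variance identity gives
\[
(N-1)\VF=\frac N{N_1N_0}\{(N_1-1)s_1^2+(N_0-1)s_0^2\}+\widehat\tau^2 .
\]
Subtract $(N-1)\VN$, and use $N(N_1-1)-(N-2)N_0=(N-1)(N_1-N_0)$ together with the same identity with the arms exchanged.
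\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Proposition \ref{prop:id} gives $|t|=x+(x^3-x)/(2N)+o\{(1+x^3)/N\}$. It remains to prove that
\begin{equation}\label{eq:zF}
\zF=x+\frac{\widehat\beta(x^3-3x)}{12N}+o\Big(\frac{1+x^3}N\Big).
\end{equation}
By passing to subsequences, we may assume that $x$ is bounded or $x\to\infty$. In the first case (\ref{eq:zF}) follows from (\ref{eq:edge}).

Let $x\to\infty$. The variable $W$ is symmetric, so by (\ref{eq:cum}) its cumulant generating function satisfies
\[
K(\zeta)=\zeta^2/2+\kappa_4\zeta^4/24+O(|\zeta|^6B^4/N^2),\qquad|\zeta|\le2x+N^{1/4}.
\]
The power series gives the corresponding estimates for its derivatives. Let $\lambda$ solve $K'(\lambda)=x$, and put $\varsigma^2=K''(\lambda)$. Since $x^2B^4=o(N)$,
\[
\lambda=x+O(x^3/N),\qquad\varsigma^2=1+O(x^2/N),\qquad
K(\lambda)-\lambda x=-\frac{x^2}2-\frac{\widehat\beta x^4}{12N}+o(x^4/N).
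\]
For $|s|\le N^{1/4}$,
\[
|K'''(\lambda+\ii s)|\le C\Big\{\frac{x+|s|}N+\frac{(x+|s|)^3B^4}{N^2}\Big\}.
\]
This bound is at most $C(x/N)(1+|s|^3)$, and its product with $|s|$ tends to zero uniformly. Under the law tilted by $e^{\lambda W}$, the characteristic function of $W-x$ therefore differs from $e^{-\varsigma^2s^2/2}$ by at most $C(x/N)(|s|^3+s^6)e^{-s^2/4}$. For $N^{1/4}\le|s|\le N$ it is $O(N^{-10})$ by Lemma \ref{lem:cf}(b, c). By Esseen's inequality, the tilted distribution function of $W-x$ is within $O(x/N)$ of that of $\mathcal N(0,\varsigma^2)$. Hence
\[
\pF/2=e^{K(\lambda)-\lambda x}E_\lambda\{e^{-\lambda(W-x)};W\ge x\}
=e^{K(\lambda)-\lambda x}\{e^{\lambda^2\varsigma^2/2}\Phi(-\lambda\varsigma)+O(x/N)\}.
\]
The function $e^{y^2/2}\Phi(-y)$ has exact order $1/y$ and logarithmic derivative $O(1/y)$. The last factor is thus $e^{x^2/2}\Phi(-x)\{1+O(x^2/N)\}$, and
\[
\log\Phi(-\zF)=\log\Phi(-x)-\widehat\beta x^4/(12N)+o(x^4/N).
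\]
The derivative of $\log\Phi(-y)$ is asymptotic to $-y$, which gives (\ref{eq:zF}). The statement about variances follows from $\widetilde V_{\rm F}-\VN=\widehat\tau^2(\zF^{-2}-t^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ld}]
Every subsequence has a further subsequence along which, almost surely, the empirical laws in the two arms converge to $F_1$ and $F_0$ with their second moments. Fix such data $y_j$, and let $T^*$ be a fresh assignment. Represent $T^*$ as independent Bernoulli$(r)$ variables conditioned on having sum $N_1$. For every $\mu$,
\[
Ee^{\lambda\sum(T_j^*-r)y_j}=e^{\sum\psi(\lambda y_j+\mu)}P_\mu/P .
\]
Here $P$ and $P_\mu$ are the probabilities of the conditioning event before and after tilting by $\lambda y_j+\mu$. At the $\mu$ that minimizes the exponent, both Bernoulli sums have mean $N_1$. Both probabilities then lie in $[1/(N+1),1]$. Since $\psi$ is Lipschitz, $N^{-1}$ times the logarithm of the left side converges to $\min_\mu\int\psi(\lambda y+\mu)\,dF$.

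This limit is finite and convex in $\lambda$. It is differentiable, because at each point a differentiable function touches it from above, and its derivative at zero vanishes. By the G\"artner--Ellis theorem, the rerandomized difference in means, $\sum(T_j^*-r)y_j/(Nr\br)$, satisfies a large deviation principle with rate $I$. The function $I$ is convex, vanishes only at zero, and is continuous at $\pm\tau$ as a map into $[0,\infty]$. Since $\widehat\tau\to\tau$, we get $-N^{-1}\log\pF\to\min\{I(\tau),I(-\tau)\}$. The limit is finite because $\pF\ge2^{-N}$. Finally, $\zF^2\sim-2\log\pF$ and $N\VN\to S_1^2/r+S_0^2/\br$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
We treat disagreements with $t>0$. Those with $t<0$ follow by changing the sign of the outcomes. It suffices to argue along subsequences on which all the bounded parameters below converge. Define
\[
\xi=\big(\xi(u),\,\xi(v),\,\xi(u^2),\,\xi(v^2),\,N^{-1/2}\xi(u^4-v^4)\big),\qquad
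L=h-z+\xi\Big(\ell-\frac{zw}{2\sqrt N}\Big),
\]
and let $\|\xi\|$ be the maximum norm. By Condition \ref{c:pop}(b), the centered coefficient vector of each coordinate of $\xi$ has bounded Euclidean norm and vanishing maximum. For the fifth coordinate the Euclidean norm vanishes too. By Lemma \ref{lem:cf}(a), the coordinates have bounded exponential moments, and $(L,\xi)$ converges to a Gaussian vector $(G_\infty-z,\xi_\infty)$ with $\xi_{\infty,5}=0$. Let $g_\infty$ be the density of $G_\infty$.

\emph{Step 1: good assignments.} By smoothness of $v$, choose $K_N\to\infty$ and $\epsilon_N\to0$, with $\epsilon_N\ge N^{-1/2}$, such that $\cD(sv)\ge K_N\log N$ for $\epsilon_N\le|s|\le\sqrt N/\epsilon_N$. Keeping only the control units gives
\[
\cD(sY^\obs)\ge\min_\theta\sum_j(1-T_j)\{1-\cos(sv_j-\theta)\}.
\]
For fixed $(s,\theta)$ this sum has terms in $[0,2]$ and mean at least $\br K_N\log N$. Chernoff's bound holds for sampling without replacement (Hoeffding, 1963). So the sum falls below half its mean with probability at most $N^{-cK_N}$. It is $O(N^{5/4})$-Lipschitz in $(s,\theta)$, and a net of mesh $N^{-2}$ has polynomial size.

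Call an assignment \emph{good} if $\cD(sY^\obs)\ge(\br/4)K_N\log N$ throughout the above range and $\|\xi\|\le\log^2N$. We have shown that the other assignments have total probability $o(1/N)=o(\rho)$.

\emph{Step 2: the critical values.} We have the exact relations $\sqrt N\widehat\tau=h+\xi(\ell)$ and
\begin{align*}
(N_1-1)s_1^2&=r(N-1)S_1^2+\sqrt N\xi(u^2)-\xi(u)^2/r,\\
(N_0-1)s_0^2&=\br(N-1)S_0^2-\sqrt N\xi(v^2)-\xi(v)^2/\br .
\end{align*}
The following estimates are therefore uniform over good assignments. First,
\begin{equation}\label{eq:lin}
N\VN=1+o(1),\qquad(N\VN)^{1/2}(t-z)=L-\{R_N(\xi)+o(1)\}/N,
\end{equation}
where $R_N$ is a quadratic polynomial with bounded coefficients. Second,
\[
U=\frac\delta{r\br}\{S_1^2-S_0^2+N^{-1/2}\xi(u^2/r+v^2/\br)\}+o(\rho).
\]
Thus $U\to0$ and $|U|\le C\rho(1+\|\xi\|)$. Third, each centered observed outcome is $T_ju_j+(1-T_j)v_j+o(1)$. It follows that $\widehat\beta$ is bounded, $B=o(N^{1/4})$, and
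\[
\widehat\beta=\beta+\xi_5/(rS_1^2+\br S_0^2)^2+o(1).
\]

Every sequence of good assignments satisfies Condition \ref{c:data}, so (\ref{eq:crit}) holds uniformly over them. Note that $\delta^2/N=o(\rho)$. We obtain $|c_\pm-z|\le C\rho(1+\|\xi\|^2)$. Moreover, uniformly for bounded $\xi$,
\begin{equation}\label{eq:psi}
(c_\pm-z)/\rho\to\Psi(\xi),\qquad R_N(\xi)/(N\rho)\to R(\xi).
\end{equation}
Here $R$ is a polynomial and $\Psi$ is affine. The pair $(G_\infty,\Psi(\xi_\infty))$ is the limit in law of $(G,\Gamma/\rho)$.

\emph{Step 3: a local limit theorem.} We use the smoothing method of Stone (1965). Let $\mu_N=\rho^{-1}\pr\{(L/\rho,\xi)\in\cdot\,\}$. We claim that, vaguely on $\mathbb R\times\mathbb R^5$,
\begin{equation}\label{eq:llt}
\mu_N\to\mu=g_\infty(z)\,\text{Lebesgue}\otimes\text{Law}(\xi_\infty\mid G_\infty=z),
\end{equation}
and that uniformly in $y$ and $n$,
\begin{equation}\label{eq:tail}
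\mu_N\big([y-1,y+1]\times\{\|\xi\|\ge n\}\big)\le Ce^{-n}.
\end{equation}

Choose a strictly positive integrable function $\varphi(y)=\int\chi(\theta)e^{\ii\theta y}d\theta$, with $\chi$ continuous and compactly supported. A sum of two Fej\'er kernels without common zeros will do. For fixed $\theta_0\in\mathbb R$ and $\zeta\in\mathbb C^5$,
\begin{equation}\label{eq:four}
\rho^{-1}E\{\varphi(L/\rho-y)e^{\ii\theta_0L/\rho+\zeta\cdot\xi}\}
=\int\chi(\rho s-\theta_0)e^{-\ii(\rho s-\theta_0)y}\,Ee^{\ii sL+\zeta\cdot\xi}\,ds .
\end{equation}
Only $|s|\le C/\rho\le CN$ contributes.

For $|s|\le N^{1/4}$, Lemma \ref{lem:cf}(a) applies with $b=o(1)$ and $V\le C(1+s^2)$. Since $\nu^2$ is bounded away from zero, it gives $|Ee^{\ii sL+\zeta\cdot\xi}|\le Ce^{-cs^2}$. It also gives pointwise convergence to the Gaussian transform.

For $N^{1/4}\le|s|\le CN$ the expectation is $O(N^{-10})$, by Lemma \ref{lem:cf}(b, c) and the smoothness of $\ell-zw/(2\sqrt N)$. Indeed, the term $\zeta\cdot\xi$ adds a real tilt that is $o(1)$ in each coordinate, and it changes the frequency vector by a bounded amount in Euclidean norm.

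Hence (\ref{eq:four}) is bounded uniformly in $y$. Taking $\theta_0=0$ and $\zeta$ a signed coordinate vector proves (\ref{eq:tail}). For $y=0$ and imaginary $\zeta$, dominated convergence shows that (\ref{eq:four}) tends to
\[
2\pi\chi(-\theta_0)\,g_\infty(z)\,E(e^{\zeta\cdot\xi_\infty}\mid G_\infty=z).
\]
This is the Fourier transform of the finite measure $\varphi\mu$. L\'evy's continuity theorem gives $\varphi\mu_N\to\varphi\mu$ weakly, and (\ref{eq:llt}) follows because $\varphi>0$.

\emph{Step 4: conclusion.} For a good assignment with $t>0$, a disagreement forces $|t-z|\le\max|c_\pm-z|$. By (\ref{eq:lin}), it then forces $|L|/\rho\le C(1+\|\xi\|^2)$. By (\ref{eq:tail}), disagreements with $\|\xi\|\ge n$ have $\mu_N$-mass at most $C\sum_{j\ge n}(1+j^2)e^{-j}$, which tends to zero as $n\to\infty$.

Fix $n$ and $\epsilon>0$. By (\ref{eq:lin}) and (\ref{eq:psi}), among good assignments with $\|\xi\|\le n$ and for large $N$, the paradox with $t>0$ lies between the events
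\[
\{\epsilon<L/\rho-R(\xi)<\Psi(\xi)-\epsilon\}\quad\text{and}\quad\{-\epsilon\le L/\rho-R(\xi)\le\Psi(\xi)+\epsilon\}.
\]
Apply (\ref{eq:llt}), then let $\epsilon\to0$ and $n\to\infty$. Lebesgue measure is translation invariant, so $R$ drops out. The probability of the paradox with $t>0$, divided by $\rho$, tends to
\[
g_\infty(z)E\{\Psi(\xi_\infty)^+\mid G_\infty=z\}.
\]
This is also the limit of $g(z)E(\Gamma^+\mid G=z)/\rho$. For the reverse paradox, the interval from $0$ to $\Psi$ is replaced by the interval from $\Psi$ to $0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:bal} and \ref{cor:unb}]
If $\delta=0$, then $\rho=1/N$ and $\Gamma=\Delta(z,\beta)/N$, which gives Corollary \ref{cor:bal}(a). Part (b) is (\ref{eq:crit}) with $U=\delta=0$.

For a constant effect, $u=v$, $S_1^2=S_0^2=r\br$ and $\nu=1$. The covariance of $\xi(f)$ and $\xi(f')$ is $r\br$ times the population covariance of $f$ and $f'$. Conditionally on $G=y$, with $Z$ standard Normal, it follows that
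\[
\Gamma=\frac{z\delta}{2\sqrt{Nr\br}}\{\gamma(y-h)+(\beta-1-\gamma^2)^{1/2}Z\}+o_{L^1}(N^{-1/2}).
\]
Insert this into Theorem \ref{thm:prob}. The power difference is the difference between the two probabilities there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bin}]
By symmetry, suppose that there are $m$ ones and $M\ge m$ zeros, and that the treated arm has $d\ge1$ more ones than the control arm. Use the notation of Lemma \ref{lem:hyp}, and put $s=d-1$ and $y=d^2/(mM)$. Then $\pF=2\pr(D\ge d)$ and $x^2=(N-1)y$. By Proposition \ref{prop:id},
\[
t^2=\frac{(N-2)y}{1-y},\qquad Ny=\frac{d^2}{\sigma^2}=\frac{d^2}m+\frac{d^2}M .
\]
If $d=1$, then $\pF=1>\pN$. If $y=1$, then $\pN=0<\pF$. We may thus assume $d\ge2$ and $y<1$.

\emph{Part (i), with $d\le m-2$.} Here $t^2\le12$. Suppose first that $Ny\ge2$. Then $t^2\ge Ny$, so $d^2\le12m\le12M$. Lemma \ref{lem:hyp} and Lemma \ref{lem:k}(a), applied with $\mu=m$ and $\mu=M$, give
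\[
\zF^2<(1+s^2+2s)/\sigma^2=Ny\le t^2 .
\]
Suppose instead that $Ny<2$. Then $d^2<2m$, and Lemma \ref{lem:k}(b) gives $\zF^2<(s^2+2)/\sigma^2\le(d^2-1)/\sigma^2$. On the other hand, since $\sigma^2\le N/4$,
\[
t^2\ge Ny-2y>d^2/\sigma^2-4/N\ge(d^2-1)/\sigma^2 .
\]

\emph{Part (i), with $d=m$.} Write $N=2n$. Then $t^2=m+m(m-1)/(n-m)>m$, so $m\le11$. Also
\[
\pF/2=\prod_{j=0}^{m-1}\frac{n-j}{2n-j}=2^{-m}\prod_{j=0}^{m-1}\Big\{1+\frac j{2(n-j)}\Big\}^{-1}\ge2^{-m}e^{-(t^2-m)/4}.
\]
Mills' ratio is decreasing, so $\pN/2\le\Phi(-\sqrt m)e^{-(t^2-m)/2}$. It remains to check that
\begin{equation}\label{eq:eleven}
\Phi(-\sqrt m)<2^{-m},\qquad1\le m\le11 .
\end{equation}
The bound $\Phi(-a)<\phi(a)/a$ gives $\log\{2^m\Phi(-\sqrt m)\}<m(\log2-\tfrac12)-\tfrac12\log(2\pi m)$. The right side is convex in $m$ and negative at $m=1$ and $m=10$. For $m=11$, the bound $\Phi(-a)<\phi(a)(a^{-1}-a^{-3}+3a^{-5})$ gives $\Phi(-\sqrt{11})<4.6\times10^{-4}<2^{-11}$.

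\emph{Part (ii).} Here $\theta=m/M\ge\theta_*$. With $y_0=s^2/(mM)<\theta$, the series for $k$ gives
\[
\cL(s)=Ny_0\sum_{j\ge0}c_jy_0^j,\qquad c_j=\frac{\theta^{-j}+\theta^{j+1}}{(1+\theta)(j+1)(2j+1)} .
\]
We claim that $\sum(c_j-1)y_0^j\le0$. The sequence $c_j$ is a product of log-convex sequences, and $c_0=1$. Hence either $c_j\le1$ for all $j$, and the claim is immediate, or there is a $j_0$ such that $c_j>1$ exactly for $j\ge j_0$. In the second case $\theta<1$, and $a^{-j_0}\sum(c_j-1)a^j$ is nondecreasing in $a\in(0,\theta]$. So it suffices to check the claim with $y_0$ replaced by $\theta$, that is, with $s$ replaced by $m$. There it reads
\[
2\log2+k(\theta)/\theta\le(1+\theta)/(1-\theta),
\]
which holds because $\theta\ge\theta_*$.

We have proved that $\cL(s)\le Ns^2/(mM-s^2)$. Since $2\le d\le N/2$,
\[
t^2-\cL(s)\ge\frac{(N-2)d^2-Ns^2}{mM-s^2}=\frac{N(2d-1)-2d^2}{mM-s^2}\ge\frac{N(d-1)}{mM}\ge\sigma^{-2}.
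\]
Lemma \ref{lem:hyp} now gives $\zF^2<t^2$.

\emph{Rejection regions and sharpness.} Suppose $\pF\le\alpha$ and $\alpha\ge\alpha_*$. Either $\pN<\alpha_*\le\alpha$, or part (i) gives $\pN<\pF\le\alpha$.

For every $\alpha\in(2^{-11},\alpha_*)$, Example \ref{ex:twelve} gives $\pF\le\alpha<\pN$ for large $N$. So $\alpha_*$ cannot be lowered. For $\pi_*$, take $d=m\to\infty$ with $m/M\to\theta\in(0,\theta_*)$. By Stirling's formula,
\[
-\frac2m\log\pF\to2\log2+\frac{k(\theta)}\theta>\frac{1+\theta}{1-\theta}=\lim\Big(-\frac2m\log\pN\Big),
\]
so $\pF<\pN$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The cases $d=1$ and $t=\infty$ are again immediate. Otherwise put $s=d-1\ge1$. By Lemma \ref{lem:hyp}, $\zF^2\le1/m+mk(s/m)$.

Suppose $t^2\le12$. There are three cases.
\begin{itemize}
\item If $d=m$, then $t^2>m$, so $m\le11$. By (\ref{eq:eleven}), $\pF/2=2^{-m}>\Phi(-|t|)$.
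\item If $d\le m-2$ and $d^2\ge m$, then $t^2\ge d^2/m$. Lemma \ref{lem:k}(a) gives $\zF^2<d^2/m$.
\item If $d\le m-2$ and $d^2<m$, then $t^2\ge(1-1/N)d^2/m>(d^2-1)/m$. Lemma \ref{lem:k}(b) gives $\zF^2<(s^2+2)/m\le(d^2-1)/m$.
\end{itemize}

Suppose next that $\theta=m/N\ge1-1/(2\log2)$. With $y_0=s^2/(Nm)<\theta$,
\[
mk(s/m)=Ny_0\sum_{j\ge0}c_jy_0^j,\qquad c_j=\frac{\theta^{-j}}{(j+1)(2j+1)} .
\]
This sequence is log-convex with $c_0=1$. At $s=m$, the inequality $\sum(c_j-1)y_0^j\le0$ reads $2\log2\le1/(1-\theta)$, which holds. The argument for part (ii) above therefore gives $mk(s/m)\le Ns^2/(Nm-s^2)$. Since $d\le N$,
\[
t^2-mk(s/m)\ge\frac{N(2d-1)-d^2}{Nm-s^2}>\frac{d-1}m\ge\frac1m,
\]
and so $\zF^2<t^2$.

The statement about rejection regions follows as before. For sharpness take $d=m$, so that $\pF=2^{1-m}$ and $t^2=m(N-1)/(N-m)$. The choice $m=12$ with $N\to\infty$ shows that $\alpha_*$ cannot be lowered. The choice $m/N\to\theta\in(0,1-1/(2\log2))$ does the same for the second constant.
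\end{proof}

\end{document}
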